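\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

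\begin{document}

\title{FJRW-Rings and Milnor Rings: a Converse to Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landau-Ginzburg mirror symmetry identifies the FJRW-ring of an invertible polynomial, taken with its maximal group of diagonal symmetries, with the Milnor ring of the transposed polynomial. We prove the converse. Let $W$ be a quasi-homogeneous isolated singularity in any number of variables, at most one of which has weight $\frac12$, and let $G$ be any admissible group. If the FJRW-ring of $(W,G)$ is isomorphic to a Milnor ring, even as an ungraded algebra, then in suitable coordinates $W$ is invertible and $G$ is maximal. The restriction on weights cannot be dropped. We use the algebraic construction of Polishchuk and Vaintrob, for which we give a closed formula for all three-point correlators of every pair $(W,G)$.
\end{abstract}

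\maketitle

\section{Introduction}\label{intro}

In this paper we determine when an FJRW-ring is a Milnor ring. The FJRW-ring $\HH_{W,G}$ is the Frobenius algebra attached by Fan, Jarvis and Ruan \cite{FJR} to a quasi-homogeneous singularity $W$ and a group $G$ of symmetries. In its simplest form, mirror symmetry predicts that it is the Milnor ring of a dual singularity.

The prediction was proved for simple singularities in \cite{FJR}. Krawitz, Priddis, Acosta, Bergin and Rathnakumara \cite{KPABR} proved it for Arnol'd's invertible unimodal and bimodal singularities with the maximal group $G_W$, the dual being the Berglund-H\"ubsch transpose $W^T$ \cite{BH}. Krawitz \cite{Kr} extended this to invertible polynomials with no chain variable of weight $\frac12$, and He, Li, Shen and Webb \cite{HLSW} lifted his result to all genera. He, Polishchuk, Shen and Vaintrob \cite{HPSV} then treated all invertible polynomials, using the algebraic construction of the theory in \cite{PV2}. For smaller groups one compares with an orbifolded B-model; see \cite{FJJS,Ba}.

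Much less is known about where the prediction stops. By comparing gradings, \cite{KPABR} showed that it fails for the non-invertible singularities $J_{3,0}$ and $W_{1,0}$. Cordner \cite{Co} ruled out duals in few variables for some homogeneous polynomials in two variables. We give a necessary and sufficient condition. As in \cite{HPSV}, the ring $\HH_{W,G}$ is that of the algebraic construction. We grade it by one half of the $W$-degree.

\begin{thm}\label{main}
Let $W$ be a quasi-homogeneous polynomial with an isolated singularity and weights $0<q_j\le\frac12$, at most one of which equals $\frac12$. Let $G$ be an admissible group. The following are equivalent.
\begin{enumerate}
\item[(i)] $\HH_{W,G}$ is isomorphic, as a $\C$-algebra, to the Milnor ring of an isolated hypersurface singularity $f$.
\item[(ii)] $\HH_{W,G}$ is the quotient of a polynomial ring on generators of degrees in $(0,\frac12)$ by homogeneous relations of degrees less than $1$.
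\item[(iii)] After a change of coordinates which preserves the weights and commutes with $G$, the polynomial $W$ is invertible and $G=G_W$.
\item[(iv)] $G$ is the maximal group of some invertible polynomial with the same weights as $W$.
\end{enumerate}
In this case, with $W$ as in \textup{(iii)}, the functions $f$ and $W^T$ define isomorphic hypersurface germs after adding squares of new variables.
\end{thm}

In (i), $f$ may have any number of variables and is not assumed to be quasi-homogeneous. The isomorphism need not respect a grading or a pairing. With two variables of weight $\frac12$ the theorem is false (Section \ref{limits}).

The proof requires products of broad classes for arbitrary $W$ and $G$. Theorem \ref{corr} supplies them: it is a closed formula for every three-point correlator of every admissible pair. For the analytic ring of \cite{FJR} we prove less than Theorem \ref{main}, namely its graded form when all classes of degree less than $\frac12$ are narrow (Corollary \ref{analytic}).

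\subsection{Outline of Paper}
\begin{itemize}
\item Section \ref{intro} reviews the construction (\ref{constr}), fixes notation (\ref{notation}) and gives an example (\ref{ex}).
\item Section \ref{comp} computes the correlators (\ref{three}), the sectors and relations of small degree (\ref{sectors}, \ref{relations}), and the variance of the degree (\ref{variance}).
\item Section \ref{mirror} proves Theorem \ref{main} (\ref{gradings}--\ref{rest}) and discusses its hypotheses (\ref{limits}).
\end{itemize}

\subsection{Review of Construction}\label{constr}

Let $W\in\C[x_1,\dots,x_N]$ have weight $1$ for the weights $q=(q_1,\dots,q_N)\in(0,\frac12]^N$, and an isolated critical point at the origin. We write $\QQ_W$ for its Milnor ring, $\hat c=\hat c(W)=\sum(1-2q_j)$ for its central charge, and $G_W$ for its group of diagonal symmetries. A finite subgroup $G\subset G_W$ is \emph{admissible} if it contains $J=\exp(2\pi\ii q)$. We call $W$ \emph{invertible} if its exponent matrix is square and invertible. Transposing this matrix gives $W^T$.

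For a quasi-homogeneous $F$ with an isolated critical point on an $n$-dimensional graded vector space $U$, put $H(F)=\Omega^n_U/dF\wedge\Omega_U^{n-1}$. For $S\subset\{1,\dots,N\}$, let $W_S$ be the restriction of $W$ to the coordinate subspace $\C^S$. Write $\gamma\in G$ as $\exp(2\pi\ii\theta)$ with phases $\theta\in[0,1)^N$, and let $S_\gamma=\{j:\theta_j=0\}$ be its \emph{fixed set}. Then $W_\gamma=W_{S_\gamma}$ has an isolated critical point, and the state space and its grading are
\[
\HH=\HH_{W,G}=\bigoplus_{\gamma\in G}\HH_\gamma,\qquad \HH_\gamma=H(W_\gamma)^G,\qquad d(\gamma)=\tfrac12|S_\gamma|+\sum_j(\theta_j-q_j).
\]
The sector $\HH_\gamma$ is \emph{narrow} if $S_\gamma=\emptyset$, and \emph{broad} otherwise.

We need some facts on matrix factorizations from \cite{PV1,PV2}. For polynomial maps $\alpha:V\to B^*$ and $\beta:V\to B$ of vector spaces, the \emph{Koszul factorization} $\{\alpha,\beta\}$ of $\br{\alpha,\beta}$ is $\bigwedge^\bullet B^*\otimes\C[V]$ with the operator $\alpha\wedge{}+\iota_\beta$. If the components of $\beta$ form a regular sequence, it is equivalent to the structure sheaf of $\{\beta=0\}$. The Hochschild homology of the category of factorizations of $F$ is $H(F)$. So each factorization has a Chern character in $H(F)$, which is additive in exact triangles. The tensor product induces a pairing $(\,,\,):H(F)\otimes H(-F)\to\C$, equal to the residue pairing up to a sign depending on $n$.

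Suppose that $F$ vanishes on a graded linear subspace $\Lambda\subset U$ with independent equations $\ell_1,\dots,\ell_k$, and write $F=\sum\ell_if_i$. Then $2k\ge n$, and the structure sheaf of $\Lambda$, that is $\{f,\ell\}$, has Chern character
\begin{equation}\label{chern}
\ch(\Lambda)=\begin{cases}\pm\, d\ell_1\wedge df_1\wedge\dots\wedge d\ell_k\wedge df_k&\text{if }2k=n,\\ 0&\text{if }2k>n.\end{cases}
\end{equation}

We use the reduced theory of \cite{PV2}, normalized as in \cite[\S2.4]{HPSV}. It has the following two properties (\cite[\S\S4--5]{PV2}; see also \cite[\S3]{Po}).

\begin{property}\label{P1}
The three-point correlators make $\HH$ a supercommutative Frobenius algebra with unit $1\in\HH_J$, where $\HH_\gamma$ has parity $|S_\gamma|$. For $a_k\in\HH_{\gamma_k}$, the correlator $\br{a_1,a_2,a_3}$ vanishes unless $\gamma_1\gamma_2\gamma_3=J$.
\end{property}

In particular, if $\HH$ is commutative then every nonzero sector is even, because the pairing is non-degenerate.

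Let $\gamma_1\gamma_2\gamma_3=J$, with phases $\theta^1,\theta^2,\theta^3$. The spin structure on $(\mathbb P^1;p_1,p_2,p_3)$ gives line bundles $\LL_j$ of weight $q_j$ and degree
\[
l_j=q_j-\theta_j^1-\theta_j^2-\theta_j^3\in\{0,-1,-2\}.
\]
A rigidification trivializes the fiber of $\LL_j$ at $p_k$ whenever $\theta^k_j=0$. This gives evaluation maps $\ev_k:H^0(\bigoplus\LL_j)\to\C^{S_{\gamma_k}}$.

\begin{property}\label{P2}
There are a graded linear map $\beta:V\to B$ of spaces with weights among the $q_j$ which represents $R\Gamma(\bigoplus\LL_j)$, a graded linear extension of $\ev=(\ev_1,\ev_2,\ev_3)$ to $V$, and a homogeneous polynomial map $\alpha:V\to B^*$, such that $\br{\alpha,\beta}=-\sum W_{\gamma_k}\circ\ev_k$ and the origin is the only common zero of $\alpha$ and $\beta$. The correlator is the map on Hochschild homology induced by the kernel $\ev_*\{\alpha,\beta\}$:
\[
\br{a_1,a_2,a_3}=\big(a_1\otimes a_2\otimes a_3,\ \ch(\ev_*\{\alpha,\beta\})\big).
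\]
\end{property}

Here homogeneous means that the component of $\alpha$ paired with a component of $\beta$ of weight $b$ has weight $1-b$. Since the $a_k$ are $G$-invariant, the choice of rigidification does not matter.

\subsection{Additional Notation}\label{notation}

We identify variables with their indices and monomials with their exponent vectors. Let $\MM$ be the set of monomials of $W$. Let $\eps_j$ be the $j$-th unit vector and $\eps_S=\sum_{j\in S}\eps_j$. For $v\in\R^N$ put $\deg v=\sum v_j$, and let $v^+$, $v^-$ be the positive and negative parts of $v$. For sets of variables $A$ and $C$ put
\[
D(A,C)=\frac{\prod_{c\in C}(q_c-1)}{\prod_{a\in A}q_a}\quad\text{if }|A|=|C|,\qquad D(A,C)=0\quad\text{otherwise}.
\]
We use the same symbol for two graded vector spaces, taking the products over their weights.

A set of variables $Z$ is \emph{null} if $W_Z=0$. Its \emph{boundary} $\partial Z$ is the set of $c\notin Z$ such that $W$ contains a monomial $x^mx_c$ with $m$ supported on $Z$. Only the partial derivatives indexed by $\partial Z$ are nonzero on $\C^Z$. As the critical point is isolated, we get the standard inequality (cf.\ \cite{KS})
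\begin{equation}\label{hall}
|\partial Z|\ge|Z|.
\end{equation}
Note that $\partial Z$ is disjoint from every null set containing $Z$, and lies in every fixed set containing $Z$.

Put
\[
L=\{v\in\Q^N:\exp(2\pi\ii v)\in G\},\qquad \Sigma=\{v\in L: m\cdot v\ge0\text{ for all }m\in\MM\}.
\]
For $v\in L$ and $m\in\MM$, the number $m\cdot v$ is an integer. A \emph{cube point} is a point $u\in L\cap[0,1]^N$ whose zero set $Z(u)=\{j:u_j=0\}$ is null, or equivalently for which $u-q\in\Sigma$. It defines a class
\[
[u]=\ch(\C^{Z(u)})\in\HH_{\exp(2\pi\ii u)}.
\]
For instance, $[q]=1$. We call $u$ \emph{balanced} if it has as many coordinates equal to $0$ as equal to $1$. Then $[u]$ has degree $\deg(u-q)$. If $u$ is not balanced, $[u]=0$ by \eqref{chern}. Let $\RR\subset\HH$ be the span of all the classes $[u]$.

Let $\C[\Sigma]$ be the semigroup ring, with basis $Y^v$. A \emph{root} for $m\in\MM$ is a vector $\eta\in L$ with $m\cdot\eta=-1$ and $m'\cdot\eta\ge0$ for all other $m'\in\MM$. It defines an element
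\[
r_\eta=\sum_j m_j\,Y^{\eta+\eps_j}\in\C[\Sigma]
\]
of degree $1+\deg\eta$. Let $\JJ$ be the ideal generated by all the $r_\eta$, and put $\BB=\C[\Sigma]/\JJ$. One source of roots is the following:
\begin{equation}\label{rootcrit}
\text{if $u\in L$, $u\ge0$, and exactly one $m\in\MM$ is supported on $Z(u)$, then $u-q$ is a root for $m$.}
\end{equation}

These objects come from toric geometry. The function $\sum_jY^{\eps_j}$ on $\operatorname{Spec}\C[\Sigma]$ is the transpose of $W$ in the toric formulation of the duality (cf.\ Borisov \cite{Bo}). Roots are those of Demazure \cite{De}, and $r_\eta$ is the derivative of the transpose along the vector field of $\eta$.

\subsection{An Example}\label{ex}

Let $W=Q_{17}^T=x^3y+y^5z+z^2$ and $G=G_W$, so that $q=(\frac3{10},\frac1{10},\frac12)$. The semigroup $\Sigma$ is freely generated by
\[
v_1=(\tfrac13,0,0),\qquad v_2=(-\tfrac1{15},\tfrac15,0),\qquad v_3=(\tfrac1{30},-\tfrac1{10},\tfrac12).
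\]
With $Y_i=Y^{v_i}$ we have $\sum Y^{\eps_j}=Y_1^3+Y_1Y_2^5+Y_2Y_3^2$. Each $-v_i$ is a root, and the $r_{-v_i}$ are the partial derivatives of this polynomial. For example, $r_{-v_2}=5Y_1Y_2^4+Y_3^2$.

Put $X_i=[v_i+q]$. The class $X_3=[(\frac13,0,1)]$ is broad, and in \cite{KPABR} its square had to be assumed nonzero. To multiply two classes by Proposition \ref{product} below, we add the cube points, subtract $q$, and move back into the cube. Here we first reach $(\frac{11}{30},-\frac1{10},\frac32)$, so
\[
X_3^2=\frac{q_z-1}{q_y}\,\big[(\tfrac{11}{30},\tfrac9{10},\tfrac12)\big]=-5X_1X_2^4 ,
\]
which is the relation $r_{-v_2}$.

We will show in general that the relations of degree less than $1$ in $\RR$ are accounted for by $\Sigma$ and its roots of negative degree. If $\HH$ is a Milnor ring, there must be so many such roots that $\Sigma$ is free, as it is here.

\section{Computations}\label{comp}

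\subsection{Three-Point Correlators}\label{three}

Correlators were computed from Koszul factorizations in \cite[\S\S6--7]{PV2} for simple singularities, and in \cite{Gu,HPSV} for invertible polynomials with the maximal group. The next lemma lets us do this in general without knowing $\alpha$.

\begin{lem}\label{koszul}
Let $F$ be a quasi-homogeneous polynomial on $U$ with an isolated critical point. Let $p:V\to U$ and $\beta:V\to B$ be graded linear maps, all weights being in $(0,1)$. Let $\alpha:V\to B^*$ be homogeneous with $\br{\alpha,\beta}=F\circ p$. If the origin is the only common zero of $\alpha$, $\beta$ and $p$, then
\[
\ch(p_*\{\alpha,\beta\})=D(\ker\beta\cap\ker p,\ \coker\beta)\,\ch(p(\ker\beta)).
\]
\end{lem}

\begin{proof}
Put $K=\ker\beta$, $V_0=K\cap\ker p$ and $\Lambda=p(K)$. Choose a graded splitting $B=\im\beta\oplus B_0$, and let $\alpha_0$ be the component of $\alpha$ in $B_0^*$. The map $V\to\im\beta$ is a regular section with zero locus $K$. So $\{\alpha,\beta\}$ is equivalent to the push-forward from $K$ of the complex $E=(\bigwedge^\bullet B_0^*\otimes\C[K],\ \alpha_0\wedge{})$.

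Differentiating $\br{\alpha,\beta}=F\circ p$ at $x\in V_0$ shows that $\alpha(x)$ annihilates $\im\beta$. Hence $\alpha_0|_{V_0}$ vanishes only at the origin. By the graded Nakayama lemma, the cohomology of $E$ is finitely generated over $\C[\Lambda]$. So $E$ is quasi-isomorphic to a bounded complex of free $\C[\Lambda]$-modules of finite rank. Its Chern character is therefore $\chi\cdot\ch(\Lambda)$, where $\chi$ is the Euler characteristic of the fiber of $E$ over $0\in\Lambda$.

This fiber is the Koszul complex of $\alpha_0|_{V_0}$. If $\dim B_0>\dim V_0$, then $\chi=0$. Otherwise the dimensions agree and the cohomology lies in degree $\dim B_0$. By B\'ezout's theorem it has dimension $\prod(1-b)/\prod a$, where $b$ and $a$ run over the weights of $B_0$ and $V_0$. In both cases $\chi=D(V_0,B_0)$.
\end{proof}

\begin{thm}\label{corr}
Let $(W,G)$ be any admissible pair, $\gamma_1\gamma_2\gamma_3=J$, and $a_k\in\HH_{\gamma_k}$. Let $A$ be the set of $j$ with $l_j=0$ that are fixed by no $\gamma_k$, let $C=\{j:l_j=-2\}$, and let $\Lambda=\ev(H^0(\bigoplus\LL_j))$. Then, with $\ch(\Lambda)$ given by \eqref{chern} for $F=-\sum W_{\gamma_k}$,
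\[
\br{a_1,a_2,a_3}=D(A,C)\,\big(a_1\otimes a_2\otimes a_3,\ \ch(\Lambda)\big).
\]
\end{thm}

\begin{proof}
The space $H^0(\bigoplus\LL_j)$ has a basis of nowhere vanishing sections $s_j$, one for each $j$ with $l_j=0$. The kernel of $\ev$ on it is spanned by the $s_j$ with $j\in A$. The space $H^1(\bigoplus\LL_j)$ has weights $q_c$, $c\in C$. Apply Lemma \ref{koszul} with $p=\ev$.
\end{proof}

\begin{remark}
To write $\Lambda$ down, take $s_j=\prod_k\varphi_k^{\theta_j^k}$, where $\varphi_k$ is the logarithmic form with residues $0,1,-1$ at $p_k,p_{k+1},p_{k+2}$ (indices mod $3$). For a suitable rigidification, $\ev_k(s_j)=\exp(\pi\ii\theta_j^{k+1})\eps_j$ whenever $\theta_j^k=0$.
\end{remark}

\begin{cor}\label{invariance}
The degree $d$ makes $\HH$ a graded algebra. Replacing $W$ by $W\circ\phi$, where $\phi$ is a polynomial automorphism which preserves the weights and commutes with $G$, gives an isomorphic graded algebra.
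\end{cor}

\begin{proof}
A nonzero correlator requires $|A|=|C|$ and $2\dim\Lambda=\sum|S_{\gamma_k}|$. Hence $\sum(l_j+1)=\frac12\sum|S_{\gamma_k}|$, which says that $\sum d(\gamma_k)=\hat c$. Since $d(\gamma)+d(\gamma^{-1})=\hat c$, the product is graded.

Each monomial in the $j$-th component of $\phi$ has the same weight and $G$-character as $x_j$. So $\phi$ acts on the sections of the spin bundle, compatibly with evaluation, and thus preserves $\Lambda$. Pull-back by $\phi$ respects the residue pairing and the Chern character of the structure sheaf of $\Lambda$. The factor $D(A,C)$ depends only on the weights and the $\gamma_k$.
\end{proof}

\begin{prop}\label{product}
Let $u^1,u^2$ be cube points and $u=u^1+u^2-q\in(-1,2)^N$. Put $A=\{j:u_j<0\}$ and $C=\{j:u_j>1\}$. Then $\bar u=u+\eps_A-\eps_C$ is a cube point, and
\[
[u^1]*[u^2]=D(A,C)\,[\bar u].
\]
In particular, $\RR$ is a subalgebra of $\HH$.
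\end{prop}

\begin{proof}
Since $u-q\in\Sigma$, the set $Z(\bar u)=Z(u)$ is null. Put $\gamma_k=\exp(2\pi\ii u^k)$ for $k=1,2$, and $\gamma_3=\exp(-2\pi\ii u)$. The class $[u^k]$ is the Chern character of a Koszul factorization $E_k$ whose linear part consists of the $x_j$ with $u^k_j=1$. For $a\in\HH_{\gamma_3}$, Property \ref{P2} gives
\[
\br{[u^1],[u^2],a}=(a,\ch(\ev_{3*}E)),\qquad E=\{\alpha,\beta\}\otimes\ev_1^*E_1\otimes\ev_2^*E_2 .
\]
Now $E$ is a Koszul factorization satisfying the hypotheses of Lemma \ref{koszul} with $p=\ev_3$. The kernel and cokernel of its linear part are, as graded spaces, $H^0$ and $H^1$ of $\bigoplus\LL_j'$. Here $\LL'_j$ is $\LL_j$ twisted down by those $p_k$, $k\in\{1,2\}$, for which $u_j^k=1$. Since $\theta^3_j=\lceil u_j\rceil-u_j$,
\[
\deg\LL_j'=q_j-u_j^1-u_j^2-\theta_j^3=-\lceil u_j\rceil .
\]
So $H^1$ has one basis vector for each $j\in C$, and $H^0$ has one for each $j$ with $u_j\le0$. The latter is killed by $\ev_3$ exactly when $j\in A$. Hence $\br{[u^1],[u^2],a}=D(A,C)\,(a,\ch(\C^{Z(u)}))$. The same formula for the pair $(\bar u,q)$ reads $\br{[\bar u],1,a}=(a,\ch(\C^{Z(u)}))$. As $a$ is arbitrary, the result follows.
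\end{proof}

\subsection{Sectors of Small Degree}\label{sectors}

\emph{From now on at most one variable has weight $\frac12$.} If there is one, we call it $z$. Then $z^2$ is the only possible quadratic monomial, so a monomial $x^mx_c$ in the definition of $\partial Z$ has degree at least $2$ in $Z$. By \eqref{hall}, for each $j$ the polynomial $W$ contains a monomial $x_j^a$ or $x_j^ax_k$ with $a\ge2$. In particular $z^2\in\MM$, so $z$ lies in no null set. These remarks and the next lemma apply also to any $W_S$ with an isolated critical point.

\begin{lem}\label{positive}
Let $v\in\R^N$. Suppose that $m\cdot v\ge0$ for every $m\in\MM$ of degree at most $1$ in the variables with $v_j\ge0$. Then $\deg v^+\ge2\deg v^-$, and so $\deg v\ge\frac12\deg v^+\ge\deg v^-$.
\end{lem}

\begin{proof}
For $t>0$, the set $Z=\{j:v_j\le-t\}$ is null, and $v_c\ge2t$ for $c\in\partial Z$. By \eqref{hall}, $\#\{j:v_j\ge2t\}\ge\#\{j:v_j\le-t\}$. Integrate over $t$.
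\end{proof}

Thus $\MM$ spans $\R^N$, nonzero elements of $\Sigma$ have positive degree, and only finitely many have degree below a given bound.

\begin{lem}\label{degree}
If $S=S_\gamma$, then $d(\gamma)\ge\frac12\hat c(W_S)\ge\frac16|S\setminus\{z\}|$. The part of $\HH$ of degree $0$ is $\C\cdot1$.
\end{lem}

\begin{proof}
Let $p_j=\theta_j-q_j$ for $j\notin S$ and $p_j=0$ for $j\in S$. If $m\in\MM$ is supported on $S$, then $m\cdot p=0$. Otherwise $m\cdot p\ge m\cdot\theta-1\ge0$. So $d(\gamma)-\frac12\hat c(W_S)=\deg p\ge0$ by Lemma \ref{positive}. For the second inequality, apply that lemma to $W_S$ and the vector with $v_j=\frac13-q_j$ for $j\ne z$ and $v_z=0$. If $d(\gamma)=0$, then $p=0$ and $S\subset\{z\}$. Since $H(z^2)$ has no $J$-invariants, either $\gamma=J$ or $\HH_\gamma=0$.
\end{proof}

\begin{lem}\label{linear}
Let $d(\gamma)<1$, and let $\sum c_u[u]=0$ be a linear relation among the balanced cube points with $\exp(2\pi\ii u)=\gamma$. Then $\sum c_uY^{u-q}\in\JJ$. If $|S_\gamma|\le2$, then all $c_u$ vanish.
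\end{lem}

\begin{proof}
Put $S=S_\gamma$. The points in question are $\theta+\eps_{S\setminus Z}$, where $Z\subset S$ is null and $2|Z|=|S|$. By Proposition \ref{product}, the class of $Z$ in $\HH_\gamma$ times the class of $Z'$ in $\HH_{\gamma^{-1}}$ is $g(Z,Z')$ times the generator of $\HH_{J^{-1}}$, where
\[
g(Z,Z')=D\big(Z\cap Z',\ S\setminus(Z\cup Z')\big).
\]
So $(c_u)$ lies in the kernel of the matrix $g$. The case $S=\emptyset$ is trivial. By Lemma \ref{degree}, there are three other cases.

If $S=\{j,k\}$, then $g$ is a principal submatrix of
\[
g_{jk}=\begin{pmatrix}(q_k-1)/q_j&1\\1&(q_j-1)/q_k\end{pmatrix},
\]
which is negative definite because $q_j+q_k<1$.

If $|S|=4$, regard the null pairs as the edges of a graph on $S$. No vertex $j$ meets three edges, since $\partial\{j\}$ would be empty. So the graph is a subgraph of a $4$-cycle, or is a triangle $T$ and an isolated vertex. In the first case $g$ is a principal submatrix of some $g_{jk}\otimes g_{j'k'}$, and so is definite. In the second case $g(T\setminus\{j\},T\setminus\{k\})$ is a fixed nonzero constant times $\delta_{jk}q_j-q_jq_k$. This matrix is singular only if $\sum_{j\in T}q_j=1$, and then its kernel is spanned by $(1,1,1)$.

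If $|S|=6$, then $z\in S$, and the other five weights add up to more than $\frac32$, since $\hat c(W_S)<2$. We claim that the null triples have a common element. If not, their complements in $S\setminus\{z\}$ form a graph on five vertices with no isolated vertex. Such a graph contains a star with four leaves, or three edges $\{w,b\}$, $\{w,b'\}$, $\{c,c'\}$ covering all the vertices.
\begin{itemize}
\item For a star, any three leaves form a null set, but by \eqref{hall} the four leaves do not. So their product divides a monomial of $W$, and their weights add up to at most $1$.
\item In the other case, $\partial\{b\}=\partial\{b'\}=\{z\}$ and $\partial\{c,c'\}=\{w,z\}$. So $b$, $b'$ and one of $c,c'$ have weight at most $\frac14$, and the other of $c,c'$ has weight at most $\frac12(1-q_w)$.
\end{itemize}
Either way the five weights add up to less than $\frac32$, which proves the claim. Let $a$ be a common element. Removing it from the null triples gives a graph on $S\setminus\{a,z\}$, and $g$ is $(q_z-1)/q_a$ times the matrix of this graph. No vertex $j$ meets three edges, since we would have $\partial\{a,j\}\subset\{z\}$. So the analysis for $|S|=4$ applies.

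It remains to treat a triangle $T$ with $\sum_{j\in T}q_j=1$. Let $U=T$ if $|S|=4$, and $U=T\cup\{a\}$ if $|S|=6$. By \eqref{hall}, $W_U\neq0$. Every monomial of $W_U$ is divisible by $\prod_{j\in T}x_j$, and hence is equal to it. By \eqref{rootcrit}, $\eta=\theta+\eps_{S\setminus U}-q$ is a root, and $\sum c_uY^{u-q}$ is a multiple of $r_\eta$.
\end{proof}

\begin{lem}\label{generators}
Suppose that $\HH$ is commutative. After a change of coordinates as in Corollary \ref{invariance}, every class of degree less than $\frac12$ lies in $\RR$.
\end{lem}

\begin{proof}
Narrow sectors lie in $\RR$. Let $\HH_\gamma\ne0$ be broad with $d(\gamma)<\frac12$. As $S=S_\gamma$ has even size, Lemma \ref{degree} shows that $S=\{x,y\}$ and $\hat c(W_S)<1$. So $W_S$ is a simple singularity. A $J$-invariant form in $H(W_S)$ has weight $1$. Hence $\HH_\gamma$ has a basis $M\,dx\,dy/xy$, where $M$ runs over the $G$-invariant monomials of weight $1$ in $x,y$ that are divisible by $xy$. From the weights of the simple singularities \cite{AGV}, and up to exchanging $x$ and $y$, there are three cases.
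\begin{enumerate}
\item The only such $M$ is $xy^2$ (type $D_n$) or $xy^3$ (type $E_7$). Then $W$ contains no pure power of $y$, so $\{y\}$ is null.
\item There are two, $xy^2$ and $x^ky$ (type $D_{2k}$). Then $y$ and $x^{k-1}$ have the same weight and $G$-character. A substitution $y\mapsto y+cx^{k-1}$, or a linear substitution if $k=2$, makes both $\{x\}$ and $\{y\}$ null.
\item We have $y=z$, and the only such $M$ is $x^kz$ (type $A_{2k-1}$). A substitution $z\mapsto z+cx^k$ makes $\{x\}$ null.
\end{enumerate}
In case (2), an element of $G$ that fixes one of $x,y$ fixes both, so $S$ is disjoint from every other fixed set of size $2$. The substitutions in case (3) combine into one, of the form $z\mapsto z+\sum c_xx^{k_x}$. So all the substitutions can be made at once. Afterwards each $S$ has $\dim\HH_\gamma$ null singletons, and their classes are independent by Lemma \ref{linear}.
\end{proof}

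\subsection{Relations of Small Degree}\label{relations}

\begin{lem}\label{reduce}
Let $v\in\Sigma$ with $\deg v<1$, and put $u=v+q$.
\begin{enumerate}
\item[(a)] If $u$ has a negative coordinate, there are $a$ and $c$ with $u_a<0$, $u_c>1$ and $v+\eps_a-\eps_c\in\Sigma$ such that $Y^v\equiv\frac{q_c-1}{q_a}\,Y^{v+\eps_a-\eps_c}\pmod\JJ$.
\item[(b)] If $u\ge0$, then $u$ is a cube point, and $Y^v\in\JJ$ unless $u$ is balanced.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\rho>0$ be the least number with $u+\rho q\ge0$, and let $A$ be the zero set of $u+\rho q$. We have $m\cdot(u+\rho q)\ge1+\rho$ for all $m\in\MM$. So $A$ is null, and $u_c+\rho q_c\ge1+\rho$ for $c\in C=\partial A$. In particular $u_c>1$.

Call a monomial of $W$ \emph{special} if it is $x^mx_c$ with $m$ supported on $A$ and $c\in C$. Put $\eta=v-\eps_C$. We claim that $m\cdot\eta\ge-1$ for all $m\in\MM$, and that $m\cdot\eta\ge0$ unless $m$ is special. This is clear if $m$ involves no variable of $C$. Otherwise, note that $\eta+(1+\rho)q$ is nonnegative, vanishes only on $A$, and is at least $\rho$ on $C$. So $m\cdot\eta+1+\rho\ge\rho$, with equality only if $m$ is special. The claim follows because $m\cdot\eta$ is an integer.

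Let $p\ge\eta$ be obtained from $\eta$ by replacing its coordinates in $A$ by $0$. Special monomials have degree at least $2$ in $A$, so Lemma \ref{positive} applies to $p$. It gives $\deg p\ge\frac12\sum_{c\in C}(v_c-1)$. The lemma also applies to the vector which agrees with $v$ on $A\cup C$ and vanishes elsewhere, since a monomial of degree at most $1$ outside $A$ is special. This gives $\sum_{a\in A}v_a\ge-\frac12\sum_{c\in C}v_c$. Therefore
\[
1>\deg v=\deg p+|C|+\sum_{a\in A}v_a\ge\tfrac12|C| .
\]
By \eqref{hall}, $A=\{a\}$ and $C=\{c\}$. The only special monomial is then $x_a^kx_c$, with $k=(1-q_c)/q_a$. Since $\deg\eta<0$, we have $\eta\notin\Sigma$. So $\eta$ is a root, and $r_\eta=Y^v+kY^{v+\eps_a-\eps_c}$.

(b) The set $Z=Z(u)$ is null. If $u_c>1$, then $u-\eps_c\ge0$ has the same zero set, so $v-\eps_c\in\Sigma$. This is impossible, as its degree is negative. Thus $u$ is a cube point. Put $\gamma=\exp(2\pi\ii u)$ and $S=S_\gamma$. Then $\deg v=d(\gamma)+\frac12|S|-|Z|$, and $|S|\ge2|Z|$ by \eqref{hall}.

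Suppose that $u$ is not balanced. Then $|S|=2|Z|+1$ and $d(\gamma)<\frac12$. If $S=\{c\}$, then \eqref{rootcrit} applies to $u-\eps_c$ and gives $Y^v\in\JJ$. Otherwise, by Lemma \ref{degree}, we have $S=\{x,y,z\}$, $Z=\{x\}$ and $q_x+q_y>\frac12$.

If $W$ has no monomial $x^kz$, then $z^2$ is the only monomial supported on $\{x,z\}$. So \eqref{rootcrit} applies to $u-\eps_z$ and gives $Y^v\in\JJ$.

If $x^kz\in\MM$, then $k\ge2$ and $\frac12-\frac1{2k}<q_y<\frac12$. So $W$ has no monomial $y^jz$. By \eqref{hall}, $W_{\{x,y\}}\neq0$. Its monomials are divisible by $y$, and the bounds on $q_y$ allow only $y^3$ or $xy^2$, and not both. Apply \eqref{rootcrit} to $u-\eps_y$. For $y^3$ we get $Y^v\in\JJ$. For $xy^2$ we get $2Y^v+Y^{v-\eps_y+\eps_x}\in\JJ$, and the second term lies in $\JJ$ by the previous paragraph, with $x$ and $y$ exchanged.
\end{proof}

A subscript $<b$ will denote the part of degree less than $b$.

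\begin{prop}\label{compare}
There is a surjective, degree-preserving linear map $\Phi:\RR_{<1}\to\BB_{<1}$ with $\Phi([u])=Y^{u-q}$ for balanced $u$. It satisfies $\Phi(a*b)=\Phi(a)\Phi(b)$ whenever $\deg a+\deg b<1$.
\end{prop}

\begin{proof}
The map is well defined by Lemma \ref{linear}. Each use of Lemma \ref{reduce}(a) lowers $\sum\lceil u_j^-\rceil$, so after finitely many steps we reach case (b). Hence $\Phi$ is surjective. If $u\in(-1,2)^N$, each step moves one negative coordinate and one coordinate greater than $1$ into $(0,1)$, and at the end none of either kind remain. In the notation of Proposition \ref{product}, this gives $Y^{u-q}\equiv D(A,C)Y^{\bar u-q}$. If $\bar u$ is not balanced, then both $[\bar u]\in\RR$ and $Y^{\bar u-q}\in\BB$ vanish. So $\Phi$ is multiplicative.
\end{proof}

We detect nonzero elements of $\BB$ with the following characters. Let $\lambda\in\R^N$, and suppose that $W_{Z(\lambda)}$ has an isolated critical point; the set $Z(\lambda)$ may be empty. Choose logarithms of the nonzero $\lambda_j$. For $v\in L$ put
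\[
\lambda^v=\prod_{j\notin Z(\lambda)}\exp(v_j\log\lambda_j)\quad\text{if $v$ vanishes on $Z(\lambda)$},\qquad\lambda^v=0\quad\text{otherwise}.
\]

\begin{lem}\label{characters}
The formula $\psi_\lambda(Y^v)=\lambda^v$ defines an algebra homomorphism $\C[\Sigma]\to\C$. If $\eta$ is a root for $m$, then $\psi_\lambda(r_\eta)=(m\cdot\lambda)\lambda^\eta$. Every $\lambda\in\Sigma$ with $\deg\lambda<\frac12$ satisfies the hypothesis on $Z(\lambda)$.
\end{lem}

\begin{proof}
Put $Z=Z(\lambda)$. For $v\in\Sigma$, Lemma \ref{positive} applied to $W_Z$ shows that $v|_Z$ is zero or has positive degree. So a sum in $\Sigma$ vanishes on $Z$ only if both terms do, and $\psi_\lambda$ is multiplicative. For $j\in Z$ we cannot have $\eta|_Z=-\eps_j$, because $W_Z$ has a monomial divisible by $x_j^2$. So only the terms of $r_\eta$ with $j\notin Z$ contribute, which gives the formula. Finally, if $\lambda\in\Sigma$ and $\deg\lambda<\frac12$, then $\lambda\in(-1,1)^N$ by Lemma \ref{positive}. So $Z$ is the fixed set of $\exp(2\pi\ii\lambda)$.
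\end{proof}

\subsection{The Variance of the Degree}\label{variance}

The next lemma and its proof are adapted from Ebeling and Takahashi \cite{ET}, who treat subgroups of $\mathrm{SL}_N$. It concerns only the state space.

\begin{lem}\label{var}
If every nonzero sector is even, then $\sum_\gamma\big(d(\gamma)-\frac{\hat c}2\big)^2\dim\HH_\gamma\le\frac{\hat c}{12}\dim\HH$.
\end{lem}

\begin{proof}
For $g,h\in G$ with phases $\theta,\varphi$, put
\[
F_j(s)=e^{(\theta_j-1/2)s}\quad\text{if }\theta_j\ne0,\qquad F_j(s)=\frac{\sinh(\pi\ii\varphi_j+(q_j-1)s/2)}{\sinh(\pi\ii\varphi_j+q_js/2)}\quad\text{if }\theta_j=0 .
\]
By the Koszul resolution, the trace of $h$ on $H(W_g)$, graded by weight, is $\prod_{j\in S_g}(h_jt^{q_j}-t)/(1-h_jt^{q_j})$. Setting $t=e^s$ and using evenness, we get
\[
F(s):=\frac1{|G|}\sum_{g,h}\prod_jF_j(s)=\sum_g\sum_\omega e^{(a+b)s}.
\]
Here $\omega$ runs over a homogeneous basis of $\HH_g$, $a=d(g)-\frac12\hat c$, and $b$ is the weight of $\omega$ minus $\frac12|S_g|$. Replacing $g$ by $g^{-1}$ changes the sign of $a$ and preserves $b$. So $F''(0)=\sum a^2+\sum b^2$, and it suffices to show that $F''(0)=\frac{\hat c}{12}F(0)$.

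At $s=0$ we have $F_j=1-\delta_j/q_j$, where $\delta_j=1$ if $g$ and $h$ both fix $x_j$, and $\delta_j=0$ otherwise. Apply the Leibniz rule and expand the undifferentiated factors. We are reduced to showing, for every subgroup $K\subset G$ and $j\ne k$, that at $s=0$
\[
\sum_{g,h\in K}F_j''=\frac{1-2q_j}{12}\sum_{g,h\in K}F_j,\qquad\sum_{g,h\in K}F_j'F_k'=0 .
\]

For the first identity we may replace $K$ by its image $\mu_r$ in the $j$-th coordinate. The left side is
\[
r\sum_{n=1}^{r-1}\Big(\frac nr-\frac12\Big)^2+\sum_{n=1}^{r-1}\Big(\frac{1-2q_j}{4\sin^2(\pi n/r)}-\frac{\cot^2(\pi n/r)}4\Big)+\frac{1-2q_j}{12}\Big(1-\frac1{q_j}\Big).
\]
The first term is $(r-1)(r-2)/12$ and cancels the cotangent terms. Also $\sum\sin^{-2}(\pi n/r)=(r^2-1)/3$. The total is $\frac{1-2q_j}{12}(r^2-1/q_j)$, as required.

For the second we may replace $K$ by its image in $(\C^*)^2$. We have $F_j'=(\!(\theta_j)\!)$ if $\theta_j\neq0$, and $F_j'=\frac\ii2\cot\pi\varphi_j$ if $\theta_j=0$. Here $(\!(\,\cdot\,)\!)$ is the sawtooth function, and $\cot$ is taken to be $0$ at its poles. The mixed terms cancel under $h\mapsto h^{-1}$, so we need
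\[
|K|\sum_{g\in K}(\!(\theta_j)\!)(\!(\theta_k)\!)=\frac14\sum_{h\in K}\cot\pi\varphi_j\,\cot\pi\varphi_k .
\]
If $K$ contains $\mu_r\times1$, then passing to its image under $(x,y)\mapsto(x^r,y)$ divides both sides by $r$, by the multiplication formulas for $(\!(\,\cdot\,)\!)$ and $\cot$. The same holds for $1\times\mu_r$. So we may assume that both projections of $K$ are injective. The identity is then the cotangent formula for Dedekind sums \cite{RG}.
\end{proof}

\section{Mirror Symmetry}\label{mirror}

Each of conditions (i) and (ii) of Theorem \ref{main} makes $\HH$ commutative. In Sections \ref{gradings} and \ref{splitting} we therefore use the coordinates of Lemma \ref{generators}. A \emph{partial character below $b$} of a graded algebra is a linear form $\psi$ on its part of degree less than $b$ such that $\psi(1)=1$, and $\psi(aa')=\psi(a)\psi(a')$ whenever $\deg a+\deg a'<b$.

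\subsection{Gradings of a Milnor Ring}\label{gradings}

We first need an elementary fact about an arbitrary grading of a Milnor ring.

\begin{lem}\label{factors}
Let $H$ be a $\Q_{\ge0}$-graded algebra with $H_0=\C$ which is isomorphic to the Milnor ring of an isolated singularity $f$. Then $H$ is a tensor product of graded algebras $H_\nu\ne\C$, each with a minimal homogeneous presentation $\C[X_1,\dots,X_n]/(r_1,\dots,r_n)$ in which $\deg X_i+\deg r_i$ is a constant $c_\nu$.
\end{lem}

\begin{proof}
By the splitting lemma we may assume that $f$ has order at least $3$. Write $H=\bigotimes H_\nu$ with as many nontrivial graded factors as possible. Since $H$ is a complete intersection, so is each $H_\nu$.

We claim that the module of differentials $\Omega$ of $H_\nu$ is indecomposable as a graded module. Suppose that $\Omega=M'\oplus M''$. Compose $d:H_\nu\to\Omega$ with the projection to $M'$ and with contraction by the Euler derivation. We get a derivation of degree $0$. On $\mathfrak m/\mathfrak m^2=\Omega/\mathfrak m\Omega$ it acts as multiplication by the degree on the image of $M'$, and as zero on the image of $M''$. Its semisimple part is a derivation with the same action. So $H_\nu$ is bigraded, with $n'$ generators $X'$ of bidegree $(*,0)$, $n''$ generators $X''$ of bidegree $(0,*)$, and $n'+n''$ bihomogeneous relations. At least $n'$ relations survive on setting $X''=0$, and these involve only $X'$. Likewise at least $n''$ involve only $X''$. So $H_\nu$ is a tensor product, and by maximality $M'=0$ or $M''=0$.

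Thus $\Omega_H=\bigoplus M_\nu$, where $M_\nu=H\otimes_{H_\nu}\Omega_{H_\nu}$ is graded indecomposable by Nakayama's lemma. By Gordon and Green \cite{GG}, a graded indecomposable finite module over a graded Artin algebra is indecomposable, and two such modules which are isomorphic are graded isomorphic up to a shift.

The Jacobian matrix of any minimal presentation of $H$ presents $\Omega_H$. Its entries lie in the maximal ideal, and its determinant generates the same Fitting ideal as the Hessian of $f$, which is nonzero in $H$. So it is a minimal presentation matrix. Let $\Tr M$ denote the cokernel of the transpose of a minimal presentation matrix of $M$. The Hessian matrix is symmetric, so $\bigoplus\Tr M_\nu\cong\bigoplus M_\nu$. Both sides have the same number of nonzero summands. By the Krull-Schmidt theorem, each $\Tr M_\nu$ is isomorphic to some $M_{\nu'}$.

The ideal generated by the entries of a minimal presentation matrix is an invariant of the module. For $\Tr M_\nu$ it is extended from a nonzero proper ideal of $H_\nu$, and for $M_{\nu'}$ from one of $H_{\nu'}$. Hence $\nu'=\nu$. The generators of $M_\nu$ have degrees $\deg X_i$, and those of $\Tr M_\nu$ have degrees $-\deg r_i$. These two lists therefore differ by a shift.
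\end{proof}

\begin{lem}\label{survive}
Let $X\in\RR$ be a nonzero class of degree $w\in(0,\frac12)$. Then $\RR$ has a partial character below $1-w$ which does not vanish on $X$.
\end{lem}

\begin{proof}
Let $\lambda\in\Sigma$ have degree $w$, and let $\eta$ be a root for $m$ with $\deg\eta<-w$. Then $m\cdot\lambda=0$, since otherwise $\lambda+\eta$ would be an element of $\Sigma$ of negative degree. By Lemma \ref{characters}, $\psi_\lambda$ vanishes on $\JJ_{<1-w}$. So $\psi_\lambda\circ\Phi$ is a partial character of $\RR$ below $1-w$.

Write $X=\sum c_v[v+q]$ with $v+q$ balanced and $\deg v=w$. Suppose that $\sum c_v\lambda^v=0$ for all such $\lambda$ and all choices of logarithms. Changing the logarithms multiplies $\lambda^v$ by $\exp(2\pi\ii\,n\cdot v)$ with $n\in\Z^N$. So the sum vanishes over each sector separately.

If a sector contributes a single $v$, the choice $\lambda=v$ gives $c_v=0$. Otherwise, by Lemma \ref{degree}, its fixed set is a pair $\{x,y\}$, and it contributes $v$ and $v'=v-\eps_x+\eps_y$, where $v_x=1-q_x$ and $v_y=-q_y$. These have the same zero set. The ratio $\lambda^{v'}/\lambda^v=\lambda_y/\lambda_x$ equals $-q_y/(1-q_x)$ for $\lambda=v$, and $-(1-q_y)/q_x$ for $\lambda=v'$. The two values differ, so $c_v=c_{v'}=0$. Hence $X=0$, a contradiction.
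\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Apply Lemma \ref{factors} to $\HH$. Each generator $X$ of $H_\nu$ is nilpotent, so some relation contains a term $X^a$ with $a\ge2$. Hence $\deg X<\frac12c_\nu$. It suffices to show that every $c_\nu$ equals $1$.

Suppose that $c_\nu<1$. Then the generators of $H_\nu$ lie in $\RR$. Let $X$ be one of least degree $w$. The relations of $H_\nu$ have degree at most $c_\nu-w<1-w$. So the values on the generators of the partial character of Lemma \ref{survive} give a common zero of these relations other than the origin. This is impossible, and hence every $c_\nu\ge1$.

Let $\hat c_\nu=\sum(\deg r_i-\deg X_i)>0$ be the top degree of $H_\nu$, so that $\sum\hat c_\nu=\hat c$. The Hilbert series of $H_\nu$ is $\prod(1-t^{\deg r_i})/(1-t^{\deg X_i})$. So the variance of its degrees is
\[
\frac1{12}\sum_i\big((\deg r_i)^2-(\deg X_i)^2\big)=\frac{c_\nu\hat c_\nu}{12}.
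\]
Variances add in a tensor product, so Lemma \ref{var} gives $\sum c_\nu\hat c_\nu\le\sum\hat c_\nu$. Therefore every $c_\nu=1$.
\end{proof}

\subsection{Splitting the Semigroup}\label{splitting}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
By Lemma \ref{generators}, $\HH=\RR$. The values of a partial character of $\HH$ below $1$ on the generators satisfy all the relations, so they are zero. By Proposition \ref{compare}, we conclude:
\begin{equation}\label{star}
\text{every partial character of $\BB$ below $1$ vanishes in positive degrees.}
\end{equation}

Call $m\in\MM$ \emph{split} if there is $v_m\in L$ with $m\cdot v_m=1$ and $m'\cdot v_m=0$ for all other $m'\in\MM$. Then
\[
\Sigma=\Sigma'\oplus\bigoplus_{m\text{ split}}\Z_{\ge0}\,v_m,\qquad\Sigma'=\{v\in\Sigma:m\cdot v=0\text{ for all split }m\}.
\]
The first three steps show that every nonzero element of $\Sigma'$ has degree at least $1$. We may assume for them that $\Sigma'\ne0$. Let $\lambda$ be a nonzero element of $\Sigma'$ of least degree.

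\emph{Step 1: if $m$ has a root $\eta$ of negative degree, then $m\cdot\lambda=0$.} Suppose not. Then $m$ is not split, and $\lambda+\eta\in\Sigma$ has smaller degree than $\lambda$. So its component in $\Sigma'$ is zero, that is, $m'\cdot(\lambda+\eta)=0$ for every non-split $m'$. This gives $m\cdot\lambda=1$ and $m'\cdot\lambda=0$ for all $m'\ne m$. So $m$ is split, a contradiction.

\emph{Step 2: $\deg\lambda\ge\frac12$.} Otherwise, by Lemma \ref{characters} and Step 1, $\psi_\lambda$ is defined and vanishes on $\JJ_{<1}$. Since $\psi_\lambda(Y^\lambda)\ne0$, this contradicts \eqref{star}.

Let $v^1,\dots,v^n$ be those $v_m$ of degree less than $\frac12$, and let $m^1,\dots,m^n$ be the corresponding monomials. Whether or not $\Sigma'=0$, every element of $\Sigma$ of degree less than $\frac12$ is now a sum of the $v^i$. The ring $\HH$ is generated in these degrees and $\HH_{J^{-1}}\neq0$. So $J^{-2}$ lies in the group generated by the $\exp(2\pi\ii v^i)$. Consequently
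\begin{equation}\label{support}
\text{for every $j\ne z$ there is an $i$ with $v^i_j\ne0$.}
\end{equation}

\emph{Step 3: $\deg\lambda\ge1$.} Suppose that $\deg\lambda<1$. Let $\mu$ be a generic real combination of the $v^i$, and put $\lambda(t)=\lambda+t\mu$. For small $t>0$, the zero set $Z$ of $\lambda(t)$ is the common zero set of $\lambda,v^1,\dots,v^n$. By \eqref{support} it is empty or $\{z\}$, so $\psi_{\lambda(t)}$ is defined. We choose the logarithms continuously in $t$. For $\kappa\in\R$ put
\[
\psi_t(Y^v)=t^{\kappa\deg v}\lambda(t)^v,\qquad o(v)=\kappa\deg v+\sum_{j\in Z(\lambda)}v_j .
\]
Each $\psi_t$ is a character of $\C[\Sigma]$. If $v\in L$ vanishes on $Z$, then $t^{\kappa\deg v}\lambda(t)^v$ is asymptotic to a nonzero multiple of $t^{o(v)}$ as $t\to0$.

Take the least $\kappa$ for which $o\ge0$ on the finite set $\{v\in\Sigma:v|_Z=0,\ 0<\deg v<1\}$. This set contains $\lambda$, so $\kappa\ge0$. By minimality, $o$ vanishes somewhere on it. Hence $\psi_0=\lim_{t\to0}\psi_t$ is a partial character of $\C[\Sigma]$ below $1$ which is nonzero in some positive degree.

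We show that $\psi_0$ vanishes on $\JJ_{<1}$, contradicting \eqref{star}. This space is spanned by the elements $Y^vr_\eta$, where $v\in\Sigma$, $\eta$ is a root for some $m$, and $\deg(v+\eta)<0$. By Step 1, $m\cdot\lambda(t)=t\,m\cdot\mu$. So by Lemma \ref{characters}, $\psi_t(Y^vr_\eta)=0$ unless $m=m^i$ for some $i$ and both $v$ and $\eta$ vanish on $Z$. In that case $v'=v+\eta+v^i$ lies in $\Sigma$, vanishes on $Z$, and has degree less than $1$, so $o(v')\ge0$. Thus $\psi_t(Y^vr_\eta)=O(t^b)$, where
\[
b=1+\kappa+o(v')-o(v^i)\ge\kappa(1-\deg v^i)+1-\deg(v^i)^+ .
\]
By Lemma \ref{positive}, $\deg(v^i)^+\le2\deg v^i<1$. So $b>0$, as required.

\emph{Step 4: every monomial is split.} Each $\eps_j\in\Sigma$ has degree $1$. By Step 3, it either lies in $\Sigma'$ or has no component in $\Sigma'$. Put $P=\{j:\eps_j\in\Sigma'\}$. Then the split monomials involve no variable of $P$, and the others involve only variables of $P$. So $W$ is the sum of $W_P$ and a polynomial in the remaining variables, and $W_P$ has an isolated critical point. Each $v_m$ is orthogonal to the monomials of $W_P$, and so vanishes on $P$. By \eqref{support}, $P\subset\{z\}$. If $P=\{z\}$, then $q-\sum v_m=\frac12\eps_z$, since both sides have the same product with every monomial. This is an element of $\Sigma'$ of degree $\frac12$, contrary to Step 3. So $P=\emptyset$.

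The monomials of $W$ are therefore linearly independent. They span $\R^N$, so $W$ is invertible. The $v_m$ are the columns of the inverse of the exponent matrix, so the elements $\exp(2\pi\ii v_m)\in G$ generate $G_W$. Hence $G=G_W$.
\end{proof}

\subsection{The Remaining Implications}\label{rest}

By \cite{KS}, an invertible polynomial with our weights is, after rescaling the variables, a sum of Fermat, chain and loop polynomials with all exponents $a_j\ge2$. For such a polynomial, \cite[Theorem 1.2]{HPSV} states that $\HH_{W,G_W}\cong\QQ_{W^T}$ as Frobenius algebras. With Corollary \ref{invariance}, this shows that (iii) implies (i). Clearly (iii) implies (iv).

\begin{proof}[Proof that \textup{(iv)} implies \textup{(iii)}]
Let $G=G_{W'}$ with $W'=\sum M_j$. Here $M_j=x_j^{a_j}$ or $M_j=x_j^{a_j}x_{j^+}$, and $j\mapsto j^+$ is injective. We claim that every $G$-invariant monomial $M$ of weight $1$ lies in the Jacobian ideal of $W'$. The $M_j$ do, since they are linear combinations of the $x_k\partial_kW'$. In general $M=\prod M_j^{n_j}$, with integers $n_j$ of sum $1$. If $n_j<0$, then $j=i^+$ for some $i$ with $n_i\ge a_j|n_j|$. So either $M$ is one of the $M_j$, or $M=M_i^2/M_j$ with $j=i^+$ and $a_j=2$. In the second case $x_jM_i/M_j$ is a monomial, and its product with $\partial_jW'$ is $M+2M_i$. This proves the claim.

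The graded $G$-character of the Milnor ring depends only on $q$ and $G$, so the claim also holds for $W$. The algebraic group of coordinate changes allowed in (iii) acts on the vector space of $G$-invariant polynomials of weight $1$. The tangent space to an orbit is the intersection of this space with the Jacobian ideal. So the orbits of $W$ and $W'$ are both open, and therefore equal.
\end{proof}

For the last assertion of Theorem \ref{main}, split off the squares from $f$, and take local coordinates which lift homogeneous generators of $\HH$. The Jacobian ideal of $f$ is then homogeneous. So it contains the partial derivatives of each homogeneous component of $f$, and by Euler's formula it contains $f$. The Tjurina algebras of $f$ and $W^T$ are thus both isomorphic to $\HH$. By Mather and Yau \cite{MY}, isolated hypersurface singularities of the same dimension with isomorphic Tjurina algebras are isomorphic. This completes the proof of Theorem \ref{main}.

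\subsection{The Hypotheses}\label{limits}

Let $\HH^{\mathrm{an}}$ be the ring given by the analytic construction of \cite{FJR}. It is a graded supercommutative Frobenius algebra with the same graded state space as $\HH$.

\begin{cor}\label{analytic}
Let $(W,G)$ be as in Theorem \ref{main}, and suppose that every nonzero sector of degree less than $\frac12$ is narrow. If $\HH^{\mathrm{an}}$ is isomorphic to the Milnor ring of a quasi-homogeneous polynomial by a map which multiplies degrees by a constant, then \textup{(i)--(iv)} hold. Conversely, if they hold, then $\HH^{\mathrm{an}}\cong\HH$ is a Milnor ring.
\end{cor}

\begin{proof}
Chang, Li and Li \cite{CLL} showed that the two constructions give the same classes when all insertions are narrow. By the composition axiom, products of narrow classes therefore have the same pairings in both rings. If one ring is generated by narrow classes, it is thus a quotient of the subalgebra that they generate in the other. The dimensions are equal, so the two rings are then isomorphic.

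If (ii) holds, then $\HH$ is generated by narrow classes. If $\HH^{\mathrm{an}}\neq\C$ is a graded Milnor ring whose degrees are $c$ times the weights, then the variance of its degrees is $c\hat c/12$, and $c\le1$ by Lemma \ref{var}. So its generators have degree less than $\frac12$ and are narrow.
\end{proof}

The corollary applies to every non-simple $W$ in two variables and every $G$. This includes the two counterexamples of \cite{KPABR}. It also includes the weights $(\frac1n,\frac1n)$ with $n\ge4$ and $G=\br J$. Here (iv) fails, because the maximal groups of the invertible polynomials have orders $n^2$, $n(n-1)$ and $n(n-2)$. For $n=5$ this proves \cite[Conjecture 3]{Co} at the level of graded algebras.

Finally, Theorem \ref{main} fails with two variables of weight $\frac12$. Let
\[
W=x_1^4+x_2^4+x_3^4+y^2+z^2,
\]
and let $G=\mu_4^3$ act on $x_k$ by $g_k$, and on both $y$ and $z$ by $(g_1g_2g_3)^2$. The nonzero sectors are the $27$ sectors with all $g_k\ne1$. Each is even and one-dimensional. In Theorem \ref{corr}, $\Lambda$ is either the zero subspace of the zero space, or the graph of an anti-isometry between two copies of the quadratic plane. In both cases $\ch(\Lambda)\ne0$. Let $X_k$ span the sector in which $x_k$ has phase $\frac12$ and the other two $x$'s have phase $\frac14$. Then $X_1^2X_2^2X_3^2\ne0$ and $X_k^3=0$. So $\HH$ is the Milnor ring of $X_1^4+X_2^4+X_3^4$. However, every $G$-invariant polynomial of weight $1$ has the symmetry $(1,1,1,-1,-1)\notin G$, so (iv) fails.

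\end{document}
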